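\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fH}{\mathfrak H}
\newcommand{\feff}{f_{\rm eff}}

\title{Nonlinear diffusion from random quasi-linear advection equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar conservation laws driven by a rapidly oscillating, incompressible, Gaussian and Markovian velocity field $V$ with cubic symmetry, in the diffusive scaling. The viscosity is zero, or vanishes at an arbitrary rate. For a linear flux and no viscosity, the solution is known to stay random at each point, and a singular zero-order nonlinearity acts on the limit by a random diffeomorphism. We prove that all this randomness disappears when the flux $F$ is not affine on any interval. The entropy solutions then converge \emph{strongly} to the deterministic solution of a nonlinear, possibly degenerate, diffusion equation, whose diffusivity at the level $u$ is the eddy diffusivity of the flow $F'(u)V$. In the absence of a source, the same equation describes the weak limit for every smooth flux.
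\end{abstract}

\section{Introduction}

This paper concerns the limit $\eps\to0$ of the quasi-linear advection equation
\begin{equation}\label{main}
\begin{aligned}
&\partial_tu_\eps+\frac1\eps V\Big(\frac t{\eps^2},\frac x\eps\Big)\cdot\nabla F(u_\eps)
=\frac1\eps f\Big(u_\eps,V\Big(\frac t{\eps^2},\frac x\eps+\cdot\Big)\Big)+\kappa\Delta u_\eps,\\
&u_\eps(0,x)=u_0^\eps(x),\qquad t>0,\ x\in\R^d .
\end{aligned}
\end{equation}
The velocity $V$ is a centered, stationary, divergence-free Gaussian field, and the source $f$ has mean zero. The viscosity $\kappa=\kappa(\eps)\ge0$ tends to zero. The case of most interest is $\kappa=0$, in which $u_\eps$ is the entropy solution. Typical examples of $F$ are the Burgers flux and the Buckley--Leverett flux of two-phase flow. In the microscopic variables, the size of $V$, its correlation length and its correlation time are all of order one, so the problem is not perturbative.

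For $F(u)=u$ and $f=\kappa=0$, equation \eqref{main} describes a passive scalar. Its characteristics converge to a Brownian motion $\beta$, see \cite{CX,FK,KLO}, so for fixed smooth data $u_\eps(t,x)$ converges in law to $u_0(x+\beta_t)$. Only the weak limit solves a heat equation. Gu, Komorowski and Ryzhik \cite{GKR} asked how a nonlinearity interacts with this surviving randomness. They solved the semi-linear case $F(u)=u$, $\kappa=0$: the source acts on the passive limit by a random diffeomorphism, and the values at distinct points become independent. An extension of the linear theory to locally stationary fields is in \cite{CK}. With a fixed $\kappa>0$, the pointwise limit is instead deterministic, see the discussion in \cite[Section 2.2]{GKR}.

Neither approach reaches an inviscid equation with a nonlinear flux. Characteristics cross, and there is no energy estimate for the gradient. Conservation laws with oscillating coefficients have been homogenized in the hyperbolic scaling, where the limit is again of first order, see \cite{E,Dal}, and \cite{FKM} for equations with a stochastic forcing. When the velocity is white in time, a second-order term appears explicitly as the It\^o--Stratonovich correction. That setting has a well-posedness theory \cite{LPS}, regularization results \cite{GS} and, for a linear flux, weak diffusive limits \cite{Gal}. We know of no earlier diffusive limit for an inviscid nonlinear conservation law in a random flow with a non-zero correlation time.

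We show that a nonlinear flux changes the nature of the limit. If $F$ is not affine on any interval, then $u_\eps$ converges strongly to the deterministic solution of
\begin{equation}\label{limit}
\partial_tu+\nabla\cdot b(u)=\Delta A(u)+\feff(u),\qquad u(0,x)=u_0(x).
\end{equation}
Here, $A'(\xi)$ is the effective diffusivity of a tracer in the flow $F'(\xi)V$, and $b=\feff=0$ if $f=0$. This is Theorem \ref{t.main}. The mechanism is the following. The set $\{u_\eps>\xi\}$ is carried by the velocity $F'(\xi)V$ as long as no entropy is dissipated. Sets corresponding to different levels are thus stirred by different flows, but they have to remain nested. This is possible only if the solution does not oscillate, and shocks enforce the constraint. Theorem \ref{t.general} treats fluxes with affine parts, where oscillations can survive.

The proof uses the kinetic formulation of \cite{LPT} and perturbed test functions \cite{PSV}, a combination that appears for periodic problems in \cite{Dal}. Oscillations are excluded in two steps, in the spirit of the one-block and two-block estimates of \cite{GPV}. The main new ingredient is the first step, Lemma \ref{l.local}. It bounds the microscopic oscillation of the solution, uniformly in the frequency, by the entropy that it is expected to dissipate. We use a functional of two points and two levels, as Golse and Perthame \cite{GP} did in one dimension, following Varadhan. In higher dimensions, two characteristics typically miss each other. We make them meet by a Cameron--Martin shift of $V$, and control the resulting error by a Gaussian integration by parts. The second step is a parabolic averaging argument of the type introduced in \cite{LPT}.

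Section \ref{s.results} states the assumptions and results. Section \ref{s.field} collects facts about the velocity field, and Section \ref{s.corr} constructs the correctors and derives the approximate kinetic equation. The two estimates on oscillations are proved in Sections \ref{s.micro} and \ref{s.macro}, and the proofs are completed in Section \ref{s.proofs}.

\section{Main results}\label{s.results}

\subsection{The velocity field}

Let $d\ge2$. As in \cite{GKR}, $V$ is a centered stationary Gaussian field with the covariance
\begin{equation}\label{cov}
\E[V_i(t,x)V_j(0,0)]=\int_{\R^d}e^{ik\cdot x}e^{-\alpha(k)|t|}\Gamma_{ij}(k)\sigma(k)\,dk,
\qquad \Gamma_{ij}(k)=\delta_{ij}-\frac{k_ik_j}{|k|^2}.
\end{equation}
The functions $\alpha$ and $\sigma$ are continuous, $0<\alpha_*\le\alpha\le\alpha^*$, and $\sigma\ge0$ is compactly supported and not identically zero. We also assume that $\alpha$ and $\sigma$ are invariant under permutations and sign changes of the coordinates. This includes the isotropic case.

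Almost surely, $V$ and all its spatial derivatives are jointly continuous, and grow sublinearly in $x$, locally uniformly in $t$. The process $V_t=V(t,\cdot)$ is Markov. We denote its invariant law by $\pi$, its generator by $L$, its filtration by $(\cF_t)$, and the $\pi$-average by $\langle\cdot\rangle_\pi$. For a realization $w$, put $v(w)=w(0)$ and $\tau_yw=w(y+\cdot)$. The generators of the group $T_yG=G\circ\tau_y$ on $L^2(\pi)$ are $D=(D_1,\dots,D_d)$.

\subsection{The equation and the effective coefficients}

Let $F\in C^\infty([0,1])$ and $c=F'$. The source is a finite, possibly empty, sum
\begin{equation}\label{source}
f(\xi,w)=\sum_jg_j(\xi)P_j(w).
\end{equation}
Each $P_j$ is a polynomial in finitely many values of $w$ and its derivatives, with $\langle P_j\rangle_\pi=0$. Each $g_j\in C^\infty([0,1])$ vanishes at $0$ and $1$, and we assume that $c\ne0$ on its support.

The initial data $u_0^\eps:\R^d\to[0,1]$ are deterministic and converge weakly-$*$ in $L^\infty$ to $u_0$. Thus, they are allowed to oscillate. We let $u_\eps$ be the Kruzhkov entropy solution \cite{Kr} of \eqref{main} if $\kappa=0$, and the bounded solution if $\kappa>0$. It takes values in $[0,1]$, belongs to $C([0,\infty);L^1_{\rm loc})$, and is adapted to $(\cF_{t/\eps^2})$. Throughout, $\kappa=\kappa(\eps)\in[0,1]$ tends to zero with $\eps$.

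For $\xi\in[0,1]$, let $\cL_\xi=L+c(\xi)\,v\cdot D$. This is the generator of the environment seen by a tracer in the flow $c(\xi)V$. The correctors $\chi$ and $\Theta$ are the centered solutions, given by Lemma \ref{l.corr}, of
\[
-\cL_\xi\chi=c(\xi)v,\qquad -\cL_\xi\Theta=\partial_\xi f .
\]
By symmetry, the matrix $c\langle v\otimes\chi\rangle_\pi$ is a multiple $a(\xi)I$ of the identity. We set
\begin{equation}\label{coef}
A(u)=\int_0^ua(\xi)\,d\xi,\qquad
b(u)=\langle f\chi\rangle_\pi(u)+\int_0^uc\,\langle\Theta v\rangle_\pi\,d\xi,\qquad
\feff(u)=\langle f\Theta\rangle_\pi(u).
\end{equation}
These functions are smooth. Since $a=\langle\chi_1(-L)\chi_1\rangle_\pi$, we have $a(\xi)>0$ whenever $c(\xi)\ne0$. By the Green--Kubo formula,
\[
a(\xi)=\lim_{t\to\infty}\frac{\E|X_t|^2}{2dt},\qquad\text{where }\dot X_t=F'(\xi)V(t,X_t),\quad X_0=0 .
\]

\begin{proposition}\label{p.limit}
Equation \eqref{limit} has exactly one distributional solution $u$ with values in $[0,1]$. It belongs to $C([0,\infty);L^1_{\rm loc})$.
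\end{proposition}

\subsection{The genuinely nonlinear case}

Our main result is the following.

\begin{theorem}\label{t.main}
Suppose that $F$ is not affine on any interval. Then, for all $0<t_0<T$ and $R>0$,
\[
\lim_{\eps\to0}\E\sup_{t\in[t_0,T]}\int_{|x|\le R}|u_\eps(t,x)-u(t,x)|\,dx=0,
\]
where $u$ is the solution of \eqref{limit}.
\end{theorem}

The limit does not depend on how fast $\kappa$ vanishes, and no lower bound on $|F''|$ is needed. An arbitrarily small curvature of the flux therefore removes the random diffeomorphism of \cite{GKR}. A trace of it remains: for $c\equiv1$, the formula for $\feff$ is the drift of the stochastic equation that generates that diffeomorphism.

\medskip\noindent{\bf Remark.} For the Burgers flux $F(u)=u^2/2$, we have $a(u)=(a_0+o(1))u^2$ as $u\to0$, with $a_0=\int\Gamma_{11}\sigma\alpha^{-1}dk$. The limit is then a degenerate equation of porous medium type.

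\medskip\noindent{\bf Remark.} Let $f=\kappa=0$. Theorem \ref{t.main} and Proposition \ref{p.kin} show that the shock dissipation of the entropy $u_\eps^2/2$ converges in probability, as a distribution on $\{t>0\}$, to
\[
\Delta\int_0^u\xi a(\xi)\,d\xi-\partial_t\frac{u^2}2 .
\]
This equals $a(u)|\nabla u|^2$ wherever $u$ is smooth. The shocks thus produce exactly the dissipation of the parabolic limit.

\subsection{Fluxes with affine parts}

The assumption on $F$ in Theorem \ref{t.main} cannot be dropped. Suppose that $F$ is affine with a non-zero slope on an interval, that $f=\kappa=0$, and that $u_0^\eps=u_0$ is smooth and non-constant, with values in that interval. Then $u_\eps(t,x)$ converges in law to the non-constant random variable $u_0(x+\beta_t)$. The next result shows that affine intervals are the only obstruction.

\begin{theorem}\label{t.general}
Let $f=0$, let $F\in C^\infty([0,1])$ be arbitrary, and let $u$ solve $\partial_tu=\Delta A(u)$, $u(0)=u_0$. Then, for every $\varphi\in C_c([0,\infty)\times\R^d)$,
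\[
\lim_{\eps\to0}\E\Big|\iint\varphi\,(u_\eps-u)\,dx\,dt\Big|=0 .
\]
Moreover, let $\mathcal Z$ be the set of $(t,x)$ such that $u(t,x)$ lies in an open subinterval of $[0,1]$ on which $F$ is affine. Then $\E\int_{K\setminus\mathcal Z}|u_\eps-u|\to0$ for every compact $K$.
\end{theorem}

We do not obtain a rate of convergence. The cubic symmetry serves to make $a$ a scalar, which is essential for our proof of uniqueness in Proposition \ref{p.limit}. We do not treat the fully anisotropic case.

\section{Some preliminaries on the velocity field}\label{s.field}

\subsection{The Markovian dynamics}

Let $L^2(\pi)=\bigoplus_{n\ge0}\cH_n$ be the chaos decomposition, and $G_n$ the components of $G$. The space $\fH_s$ has the squared norm $\sum_n(1+n)^s\|G_n\|^2$, and $\fH_\infty=\bigcap_s\fH_s$. We write $H=\cH_1$, and denote the Malliavin derivative by $\cD:\fH_1\to L^2(\pi;H)$. The following facts are in \cite[Sections 3 and 4]{GKR}, see also \cite[Chapter 12]{KLO}.

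\begin{itemize}
\item[(a)] The operators $L$ and $D_j$ preserve $\cH_n$, where $\alpha_*n\le-L\le\alpha^*n$ and $\|D_j\|\le Cn$. Multiplication by a fixed element of $H$ maps $\cH_n$ into $\cH_{n-1}\oplus\cH_{n+1}$ with norm at most $C\sqrt{n+1}$. The operator $v\cdot D$ is antisymmetric on $\fH_\infty$.
\item[(b)] For a constant $c\in\R$, the environment seen by a tracer in the flow $cV$ is a Markov process with the invariant law $\pi$. The generator of its semigroup $Q_t^c$ extends the operator $L+c\,v\cdot D$ on $\fH_\infty$, and $\|Q_t^cG\|\le e^{-\alpha_*t}\|G\|$ for centered $G$.
\item[(c)] There is a cylindrical $(\cF_t)$-Brownian motion $W$ on $H$, such that $\int\langle h_t,dW_t\rangle$ has the quadratic variation $\int\langle-Lh_t,h_t\rangle\,dt$, and, for $G\in\fH_2$,
\begin{equation}\label{ito}
dG(\tau_yV_t)=LG(\tau_yV_t)\,dt+\sqrt2\,\langle\cD^yG(V_t),dW_t\rangle,\qquad \cD^yG:=\cD(T_yG).
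\end{equation}
\end{itemize}

We also use the decorrelation argument of \cite[Section 5]{GKR}, in the following form.

\begin{lemma}\label{l.decor}
For $G\in\fH_1$, the function $\mathfrak d_G(y)=\big\langle|\langle\cD^0G,\cD^yG\rangle_H|\big\rangle_\pi$ is bounded by $\|\cD G\|^2$, and tends to zero as $|y|\to\infty$.
\end{lemma}

\begin{proof}
We have $\cD^yG(w)=T_y[\cD G(\tau_yw)]$, and $T_y$ is unitary on $H$. This gives the bound. It also allows us to replace $\cD G$ by a finite sum $\sum G^{(i)}h_i$, with $h_i\in H$, at the price of an error that is small uniformly in $y$. For such a sum, use that $\langle h_i,T_yh_j\rangle_H\to0$, by the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Shifts by an almost uniform velocity}

The next lemma says that the future of $V$ can be perturbed by a field that is almost constant in a large ball. Balls $B_M$ are closed and centered at the origin.

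\begin{lemma}\label{l.shift}
Given $M,\eta'>0$, there are smooth divergence-free fields $\varphi_\gamma$, linear in $\gamma\in\R^d$, with the following properties. First,
\begin{equation}\label{runge}
\sup_{B_M}\big(|\varphi_\gamma-\gamma|+|\nabla\varphi_\gamma|+|\nabla^2\varphi_\gamma|\big)\le\eta'|\gamma|.
\end{equation}
Second, for $0\le s<t_*\le1$ and $r\le t_*$, set
\[
V^{s,\gamma}(r,x)=V(r,x)+\theta_s(r)\varphi_\gamma(x),\qquad\theta_s(r)=\frac{2(r-s)^+}{(t_*-s)^2}.
\]
There is a centered Gaussian vector $\beta_s$, independent of $\cF_s$, with $\E|\beta_s|^2\le C(t_*-s)^{-3}$, such that
\begin{equation}\label{CM}
\E[G(V)\,|\,\cF_s]=\E\Big[G(V^{s,\gamma})\,e^{-\gamma\cdot\beta_s-\frac12\E(\gamma\cdot\beta_s)^2}\,\Big|\,\cF_s\Big]
\end{equation}
for all bounded measurable functionals $G$ of the field up to the time $t_*$. The constant $C$ does not depend on $s$ or $t_*$.
\end{lemma}

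\begin{proof}
Consider the fields $\varphi(x)=\langle h\,T_xv\rangle_\pi$, where $h$ is a finite linear combination of the variables $T_yv_j$. We claim that their closure in $C^2(B_M)$ contains the constants. If a compactly supported vector distribution $\mathcal T$ annihilates all these fields, then $\sigma(k)\Gamma(k)\hat{\mathcal T}(k)=0$. The function $|k|^2\Gamma(k)\hat{\mathcal T}(k)$ is entire and vanishes on an open set, hence everywhere. Letting $k\to0$ along rays, we get $\Gamma(e)\hat{\mathcal T}(0)=0$ for every unit vector $e$. As $d\ge2$, this gives $\hat{\mathcal T}(0)=0$, and the claim follows from the Hahn--Banach theorem. We can therefore choose $h_1,\dots,h_d$ such that $\varphi_\gamma(x)=\sum\gamma_i\langle h_iT_xv\rangle_\pi$ satisfies \eqref{runge}.

Let the $i$-th component of $\beta_s$ be
\[
\beta_{s,i}=\frac1{\sqrt2}\int_s^{t_*}\big\langle\theta_s'(r)(-L)^{-1}h_i+\theta_s(r)h_i,\,dW_r\big\rangle .
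\]
Its variance is at most $C(t_*-s)^{-3}$. For $h\in H$ and $s\le r\le t_*$, formula \eqref{ito} gives
\[
\E[\beta_{s,i}\,h(V_r)]=\int_s^r\big\langle e^{(r-r')L}h,(\theta_s'(r')-\theta_s(r')L)h_i\big\rangle\,dr'=\theta_s(r)\langle h,h_i\rangle .
\]
Thus, $\E[(\gamma\cdot\beta_s)V(r,x)]=\theta_s(r)\varphi_\gamma(x)$, and \eqref{CM} is the Cameron--Martin formula.
\end{proof}

Let $\partial_\gamma G$ denote the derivative of $G(V^{s,\gamma})$ at $\gamma=0$. Differentiating \eqref{CM}, we obtain, for bounded $G$ that are uniformly Lipschitz in $\gamma$,
\begin{equation}\label{ibp}
\E[\partial_\gamma G\,|\,\cF_s]=\E[G\beta_s\,|\,\cF_s].
\end{equation}

\section{The corrector fields and the kinetic formulation}\label{s.corr}

\subsection{Regularity of the correctors}

The derivatives of the correctors in $\xi$ will be integrated against a measure on which we have no information beyond its mass. We therefore need uniform bounds for them.

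Let $\cS$ be the class of maps $\xi\mapsto G(\xi,\cdot)$ on $[0,1]$ that are smooth with values in every $\fH_s$, and bounded in every $L^p(\pi)$, $p<\infty$. By (a), this class is stable under multiplication by $v_j$, by $f$ and by smooth functions of $\xi$. We also regard $G$ as the random function $(\xi,y)\mapsto G(\xi,\tau_yw)$ on $Q=[0,1]\times B_1$.

\begin{lemma}\label{l.corr}
Let $G\in\cS$.
\begin{itemize}
\item[(i)] Every norm $\|G\|_{C^j(Q)}$ has all moments. In particular, $\partial_\xi G\in\cS$ and $D_iG\in\cS$.
\item[(ii)] If $G$ is centered for each $\xi$, then $-\cL_\xi U=G$ has a unique centered solution $U\in\cS$, and $LU\in\cS$.
\item[(iii)] If $LG\in\cS$, then $t\mapsto G(V_t)$ has a version that is continuous in every $C^j(Q)$, and $\sup_{t\le1}\|G(V_t)\|_{C^j(Q)}$ has all moments.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (a), $\|G\|_{H^k(Q)}$ is square integrable for every $k$, while $\|G\|_{L^2(Q)}$ has all moments. Interpolation and the Sobolev embedding give
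\[
\|G\|_{C^j(Q)}\le C\|G\|_{L^2(Q)}^{1-\vartheta}\|G\|_{H^k(Q)}^\vartheta,\qquad\vartheta=\frac{j+d+1}k .
\]
Choose $k$ so that $p\vartheta\le1$. The Cauchy--Schwarz inequality then bounds the $p$-th moment.

(ii) We use the weighted estimate behind the graded sector condition, see \cite[Chapter 2]{KLO}. Fix $c\in\R$, and project the equation $-(L+c\,v\cdot D)U=G$ onto $\cH_1\oplus\dots\oplus\cH_{n_1}$. The projected operator is bounded and coercive, so there is a solution $U$ in this space. Test the equation with $\sum t_n^2U_n$, where $t_n=(n+n_0)^s$. By antisymmetry, the advection term equals, up to the factor $c$,
\[
\sum_n(t_{n+1}^2-t_n^2)\langle v\cdot DU_n,U_{n+1}\rangle .
\]
By (a), its absolute value is at most
\[
C_s\sum_n\frac{n^{3/2}}{n+n_0}\,t_nt_{n+1}\|U_n\|\|U_{n+1}\|\le\frac{C_s'}{\sqrt{n_0}}\sum_nnt_n^2\|U_n\|^2 .
\]
For large $n_0$, this is absorbed by the contribution of $-L$, and we obtain $\sum t_n^2\|U_n\|^2\le C\sum t_n^2\|G_n\|^2$. Let $n_1\to\infty$. We get an inverse $\mathcal G_c$ that is bounded on the centered part of every $\fH_s$, locally uniformly in $c$. Uniqueness follows from coercivity.

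The identity $\mathcal G_c-\mathcal G_{\tilde c}=(c-\tilde c)\,\mathcal G_c\,v\cdot D\,\mathcal G_{\tilde c}$ on centered elements of $\fH_\infty$ shows that $U=\mathcal G_{c(\xi)}G$ is smooth in $\xi$, with values in every $\fH_s$. By (b), $U=\int_0^\infty Q_t^{c(\xi)}G\,dt$. The integrand decays exponentially in $L^2(\pi)$ and is bounded in $L^{2p}(\pi)$, so $U$ is bounded in $L^p(\pi)$. Finally, $LU=-G-c\,v\cdot DU\in\cS$ by (i).

(iii) By \eqref{ito}, the process $G(V_t)-G(V_0)-\int_0^tLG(V_s)ds$ is a continuous martingale with values in $H^k(Q)$, for every $k$. By (i), its value at $t=1$ has all moments. Apply Doob's inequality and the Sobolev embedding.
\end{proof}

\subsection{The kinetic equation}

Let $\varrho(t,x,\xi)=1_{\{u_\eps(t,x)>\xi\}}$, and write $\langle\varrho,\phi\rangle=\int_{\R^d}\int_0^1\varrho\phi\,d\xi\,dx$. Unless stated otherwise, functions of $w$ are evaluated at $w=\tau_{x/\eps}V_{t/\eps^2}$. The kinetic formulation \cite{LPT} states that, for $C^1$ functions $\phi(t,x,\xi)$ with compact support in $x$,
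\begin{equation}\label{kin}
\langle\varrho,\phi\rangle\Big|_s^t=\int_s^t\Big\langle\varrho,\partial_t\phi+\frac1\eps\big[c\,v\cdot\nabla\phi+\partial_\xi(f\phi)\big]\Big\rangle dt'
-\int_s^t\!\!\int\big(\partial_\xi\phi\,dm+\nabla\phi\cdot dq\big).
\end{equation}
If $\kappa=0$, then $q=0$ and $m\ge0$ is the entropy defect measure. If $\kappa>0$, then
\[
m=\kappa|\nabla u_\eps|^2\,\delta_{u_\eps}(d\xi)\,dx\,dt,\qquad q=\kappa\nabla u_\eps\,\delta_{u_\eps}(d\xi)\,dx\,dt .
\]
In both cases, $m$ is adapted and locally finite, and it has no atoms in time, since $u_\eps$ is continuous in $L^1_{\rm loc}$. We use the letters $K,K'$ for compact subsets of $[0,\infty)\times\R^d$, and write $m(K)=m(K\times[0,1])$. Constants $C$ do not depend on $\eps$ or $\kappa$.

For functions of $(t,x,\xi,w)$, let $\cB\phi=c\,v\cdot\nabla_x\phi+\partial_\xi(f\phi)$. Given a smooth deterministic test function $\phi$, define
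\[
\phi_1=(-\cL_\xi)^{-1}\cB\phi,\qquad\cA\phi=\langle\cB\phi_1\rangle_\pi,\qquad\phi_2=(-\cL_\xi)^{-1}(\cB\phi_1-\cA\phi),
\]
and put $\phi^\eps=\phi+\eps\phi_1+\eps^2\phi_2$. Explicitly,
\begin{equation}\label{phi1}
\phi_1=\chi\cdot\nabla\phi+\Theta\phi+\big[(-\cL_\xi)^{-1}f\big]\partial_\xi\phi .
\end{equation}
By Lemma \ref{l.corr}, $\phi_j$ is a finite sum of derivatives of $\phi$ in $(x,\xi)$, of order at most $j$, multiplied by coefficients $G$ such that $G,LG\in\cS$. The operator $\cA-a(\xi)\Delta$ has smooth coefficients and contains at most one derivative in $x$. If $\phi$ does not depend on $\xi$, then \eqref{coef} gives
\begin{equation}\label{Aphi}
\langle\varrho,\cA\phi\rangle=\int\big[A(u_\eps)\Delta\phi+b(u_\eps)\cdot\nabla\phi+\feff(u_\eps)\phi\big]dx .
\end{equation}

\begin{lemma}\label{l.perturbed}
For every smooth deterministic $\phi$ with compact support in $x$,
\begin{equation}\label{pert}
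\begin{aligned}
\langle\varrho,\phi^\eps\rangle\Big|_s^t={}&\int_s^t\big\langle\varrho,(\partial_t+\cA)\phi+\eps\partial_t\phi_1+\eps\cB\phi_2+\eps^2\partial_t\phi_2\big\rangle dt'\\
&-\int_s^t\!\!\int\big(\partial_\xi\phi^\eps\,dm+\nabla\phi^\eps\cdot dq\big)+\mathcal M_{s,t}.
\end{aligned}
\end{equation}
Here, $\partial_t$ acts only on the explicit time variable, and $\nabla\phi^\eps$ is the full gradient. Each term $\tilde\phi\,G$ of $\phi_1+\eps\phi_2$, with $\tilde\phi$ deterministic, contributes to $\mathcal M_{s,t}$ the martingale increment
\begin{equation}\label{mart}
\sqrt2\int_s^t\Big\langle\iint\varrho\,\tilde\phi\,\cD^{x/\eps}G(V_{t'/\eps^2})\,d\xi\,dx,\ dW^\eps_{t'}\Big\rangle,\qquad W^\eps_t=\eps W_{t/\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
Take a partition $(t_i)$ of $[s,t]$, and split the increment of $\langle\varrho,\phi^\eps\rangle$ over $[t_i,t_{i+1}]$ as
\[
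\langle\varrho(t_i),\phi^\eps(t_{i+1})-\phi^\eps(t_i)\rangle+\langle\varrho(t_{i+1})-\varrho(t_i),\phi^\eps(t_{i+1})\rangle .
\]
For the first term, use \eqref{ito} and the stochastic Fubini theorem. For the second, use \eqref{kin} pathwise, with the test function frozen in time. Lemma \ref{l.corr}(iii) and the continuity of $\varrho$ in $L^1_{\rm loc}$ allow us to let the mesh tend to zero. The resulting drift is
\[
(\partial_t+\eps^{-1}\cB+\eps^{-2}\cL_\xi)(\phi+\eps\phi_1+\eps^2\phi_2),
\]
which reduces to the one in \eqref{pert} by the definitions of $\phi_1$ and $\phi_2$.
\end{proof}

To estimate the errors, set
\[
\cY=\Big(1+\sum_G\sup_\xi\big(|G|+|\partial_\xi G|+|DG|\big)\Big)^2,
\]
where $G$ runs over $v$, $f$ and the coefficients of $\phi_1$ and $\phi_2$. The field $\cY_\eps(t,x)=\cY(\tau_{x/\eps}V_{t/\eps^2})$ is stationary and has all moments. With $|\phi|_k=\sum_{i\le3,\,j\le k}|\partial_\xi^i\nabla^j\phi|$, we have
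\begin{equation}\label{dom}
\begin{gathered}
|\phi_j|+|\partial_\xi\phi_j|\le C\cY_\eps|\phi|_j,\qquad|\cB\phi_2|\le C\cY_\eps|\phi|_3,\\
|\nabla\phi^\eps|\le C\cY_\eps\big(|\phi|_1+\eps|\phi|_2+\eps^2|\phi|_3\big).
\end{gathered}
\end{equation}
Let $\Xi_\eps(K)=\sup_K\cY_\eps$. Covering $K$ by $O(\eps^{-d-2})$ microscopic cells and using Lemma \ref{l.corr}(iii), we get $\E\,\Xi_\eps^p\le C_p\eps^{-d-2}$ for every $p$. In particular,
\begin{equation}\label{sup}
\|\Xi_\eps(K)\|_{L^4}\le C\eps^{-1/4}.
\end{equation}

\begin{proposition}\label{p.kin}
For every compact $K$,
\begin{equation}\label{mass}
\E\,m(K)\le C,\qquad\E\big[\Xi_\eps(K)\,m(K)\big]\le C\eps^{-1/4},\qquad\E\int_{K\times[0,1]}\cY_\eps\,d|q|\le C\sqrt\kappa .
\end{equation}
For every fixed smooth $\phi$ with compact support in $x$, and every $T$,
\begin{equation}\label{approx}
\lim_{\eps\to0}\E\sup_{0\le s\le t\le T}\Big|\langle\varrho,\phi\rangle\Big|_s^t-\int_s^t\langle\varrho,(\partial_t+\cA)\phi\rangle dt'+\int_s^t\!\!\int\partial_\xi\phi\,dm\Big|=0 .
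\end{equation}
\end{proposition}

\begin{proof}
Take $\phi=\xi\zeta(x)$, where $\zeta$ is the sixth power of a cut-off function, so that $|\phi|_3\le C\zeta^{1/2}$. By \eqref{dom} and Young's inequality, the term with $q$ in \eqref{kin} or \eqref{pert} is at most
\[
\frac12\int\zeta\,dm+C\kappa\int_{K'}\cY_\eps^2,
\]
with a compact $K'$ larger than $K$. The first of these terms can be absorbed. Identity \eqref{kin} then gives the crude bound $\|m(K)\|_{L^4}\le C/\eps$. Identity \eqref{pert} gives
\[
m(K)\le Y+C\eps\,\Xi_\eps(K')\,m(K'),\qquad\|Y\|_{L^2}\le C .
\]
Apply this twice, with \eqref{sup} and H\"older's inequality. We get first $\|m(K)\|_{L^2}\le C\eps^{-1/4}$, and then $\|m(K)\|_{L^{4/3}}\le C$. This proves the first two bounds in \eqref{mass}. The third follows from the Cauchy--Schwarz inequality.

For a fixed $\phi$, these bounds and \eqref{dom} show that all the terms of \eqref{pert} that are absent from \eqref{approx} tend to zero, except possibly the martingale. Since $0\le\varrho\le1$, the mean square of the supremum of \eqref{mart} is at most
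\[
C\int_0^1\iint_{|x|,|x'|\le C}\mathfrak d_{G(\xi)}\Big(\frac{x-x'}\eps\Big)dx\,dx'\,d\xi .
\]
This tends to zero by Lemma \ref{l.decor}.
\end{proof}

\section{Absence of oscillations on the microscopic scale}\label{s.micro}

Fix a base point $(t_1,x_1)$, and consider $\tilde u(s,y)=u_\eps(t_1+\eps^2s,x_1+\eps y)$. The correspondingly shifted velocity field has the same law as $V$. In this section, we denote it by $V$ and its filtration by $(\cF_s)$, and we let $\varrho=1_{\{\tilde u>\xi\}}$. For test functions with compact support in $\R^d\times(0,1)$, identity \eqref{kin} becomes
\begin{equation}\label{kinmicro}
\langle\varrho,\phi\rangle\Big|_s^t=\int_s^t\langle\varrho,\partial_s\phi+c(\xi)V\cdot\nabla\phi\rangle\,ds'-\int_s^t\!\!\int\big(\partial_\xi\phi\,d\mu+\nabla\phi\cdot d\tilde q\big).
\end{equation}
Here, $\tilde q=\kappa\nabla\tilde u\,\delta_{\tilde u}(d\xi)\,dy\,ds$. The adapted signed measure $\mu$ is the sum of the image of $\eps^{-d}m$ under the rescaling, and of
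\[
\eps f(\tilde u,\tau_yV_s)1_{\{\xi>\tilde u\}}\,d\xi\,dy\,ds .
\]

Let $j$ be a smooth even probability density supported in $B_1$, and $j_\lambda=\lambda^{-d}j(\cdot/\lambda)$.

\begin{lemma}\label{l.local}
Let $0<\xi_-<\xi_+<1$, and suppose that $F$ is not affine on $[\xi_-,\xi_+]$. For any $N\ge1$ and $\delta>0$, there are $t_*\in(0,1)$ and $M,C>0$, independent of $\eps$, $\kappa$ and the base point, such that, for all $\lambda\in(0,1]$,
\[
\E\,\big|\{(x,z')\in B_1\times B_N:\ \tilde u(0,x)>\xi_+,\ \tilde u(0,x+z')<\xi_-\}\big|\le\delta+C\,\E\,\mathcal E_\lambda,
\]
where
\begin{align*}
\mathcal E_\lambda={}&\int_{(0,t_*)\times B_M\times[0,1]}\frac{d|\mu|}{\sqrt{t_*-s}}
+\int_{B_M}\!\int j_\lambda(z)|\tilde u(t_*,x)-\tilde u(t_*,x-z)|\,dz\,dx\\
&+\frac\kappa\lambda\int_0^{t_*}\!\!\int_{B_M}|\nabla\tilde u|\,dx\,ds .
\end{align*}
The last term is absent if $\kappa=0$.
\end{lemma}

\subsubsection*{Choice of the parameters}

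There are closed intervals $I_1,I_2\subset(\xi_-,\xi_+)$, with $I_1$ strictly to the right of $I_2$, and $\iota\in(0,1]$, such that
\[
|c(\xi_1)-c(\xi_2)|\ge\iota\qquad\text{for }\xi_1\in I_1,\ \xi_2\in I_2 .
\]
Let $k_i$ be a smooth probability density supported in $I_i$, and abbreviate $c_i=c(\xi_i)$. Put
\[
\Lambda=1+\max|c|,\qquad\rho=\frac{N+2}\iota,\qquad M=4+12\Lambda\rho .
\]
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B_{2+4\Lambda\rho}$, and supported in $B_{3+4\Lambda\rho}$. Let $\eta\in(0,1)$ be a small constant, depending only on $d$, $\Lambda$ and $\iota$, which is fixed after \eqref{nondeg} below. Apply Lemma \ref{l.shift} with this $M$ and $\eta'=\eta/(4\Lambda\rho)$.

For a field $U$, define the seminorm and the cut-off
\[
\|U\|=t_*\sup_{[0,t_*]\times B_M}\max\Big\{\frac{|U|}{4\rho},\frac{|\nabla U|+|\nabla^2U|}\eta\Big\},\qquad Z(U)=\min\{1,(2-\|U\|)^+\}.
\]
Choose $t_*$ small, and then $C_0$ large, so that the event
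\[
\Omega_0=\Big\{\|V\|\le\frac1{16\Lambda\rho},\ |\beta_0|\le C_0\Big\}
\]
satisfies $|B_1||B_N|\,\mathbb P(\Omega_0^c)\le\delta$. The constants below may depend on all these choices, but not on $\lambda$.

Let $\Phi_s^c$ be the flow of $\dot X=cV(r,X)$ from the time $s$ to the time $t_*$. It preserves volume. If $\|V\|\le2$ and $|c|\le\Lambda$, then a trajectory that ends in the support of $\zeta$ moves by at most $8\Lambda\rho$, and hence stays in $B_M$.

\subsubsection*{The interaction functional}

Write $\bar\varrho=1-\varrho$, and set
\begin{gather*}
\mathcal K_s=k_1(\xi_1)k_2(\xi_2)\,\zeta(\Phi_s^{c_1}x)\,\zeta(\Phi_s^{c_2}y)\,j_\lambda(\Phi_s^{c_1}x-\Phi_s^{c_2}y),\\
J(s)=\int\mathcal K_s\,\varrho(s,x,\xi_1)\,\bar\varrho(s,y,\xi_2)\,dx\,dy\,d\xi_1\,d\xi_2 .
\end{gather*}
The function $\bar\varrho$ satisfies \eqref{kinmicro} with $\mu$ and $\tilde q$ replaced by their negatives. The kernel $\mathcal K_s$ is constant along pairs of characteristics. The product rule, justified by a partition in time as in Lemma \ref{l.perturbed}, therefore gives
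\begin{equation}\label{pair}
J(0)=J(t_*)+\int_0^{t_*}\!\!\int\partial_\xi(\phi^{(1)}-\phi^{(2)})\,d\mu+\int_0^{t_*}\!\!\int\nabla(\phi^{(1)}-\phi^{(2)})\cdot d\tilde q,
\end{equation}
where
\[
\phi^{(1)}(s,x,\xi_1)=\int\mathcal K_s\,\bar\varrho\,dy\,d\xi_2,\qquad\phi^{(2)}(s,y,\xi_2)=\int\mathcal K_s\,\varrho\,dx\,d\xi_1 .
\]
We claim that
\begin{equation}\label{upper}
\E[Z(V)J(0)]\le C\,\E\,\mathcal E_\lambda .
\end{equation}

The integrand of $J(t_*)$ vanishes unless $\tilde u(t_*,x)-\tilde u(t_*,y)\ge{\rm dist}(I_1,I_2)$. Hence, $J(t_*)$ is bounded by a multiple of the second term of $\mathcal E_\lambda$. On $\{Z>0\}$, the functions $\phi^{(i)}$ vanish outside $B_M$, and $|\nabla\phi^{(i)}|\le C/\lambda$. This takes care of the last term in \eqref{pair}.

It remains to bound the term with $\mu$. Pathwise, $\partial_\xi\phi^{(i)}$ is of order $1/\lambda$. We will show that, nevertheless,
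\begin{equation}\label{key}
\big|\E[Z\,\partial_\xi\phi^{(i)}(s,x,\xi)\,|\,\cF_s]\big|\le C(t_*-s)^{-1/2}.
\end{equation}
This suffices for \eqref{upper}. Indeed, $\mu$ is adapted, and the integrand is bounded and continuous for a fixed $\lambda$. It can therefore be conditioned on $\cF_s$, as one sees from Riemann sums evaluated at the right endpoints.

\subsubsection*{Proof of \eqref{key}}

By symmetry, we may take $i=1$. Changing variables in $y$, we have
\begin{equation}\label{phirep}
\phi^{(1)}=k_1(\xi_1)\iint k_2(\xi_2)\,j_\lambda(z)\,\omega\,g(X)\,dz\,d\xi_2,
\end{equation}
where
\[
\omega=\zeta(\Phi_s^{c_1}x)\,\zeta(\Phi_s^{c_1}x-z),\qquad X=(\Phi_s^{c_2})^{-1}(\Phi_s^{c_1}x-z),\qquad g=\bar\varrho(s,\cdot,\xi_2).
\]
The function $g$ is $\cF_s$-measurable and bounded by $1$. For a fixed $\lambda$, $\partial_\xi\phi^{(1)}$ depends continuously on $g$ in $L^1_{\rm loc}$, so we may assume that $g$ is smooth, with a bounded gradient. The term in which $\partial_\xi$ falls on $k_1$ is bounded. It is thus enough to prove that
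\begin{equation}\label{key2}
\big|\E[Z\,\partial_{c_1}(\omega g(X))\,|\,\cF_s]\big|\le C(t_*-s)^{-1/2}
\end{equation}
for $|z|\le1$ and $|c_1-c_2|\ge\iota$, with $C$ independent of $g$.

We differentiate in $c_1$ and in the parameter $\gamma$ of the shift $V^{s,\gamma}$. Only realizations with $\|V\|\le2$, and with both trajectories in $B_M$, contribute. For these, all Jacobians of the flows are $I+O(\eta)$. If $X_r$ is the trajectory starting from $x$, and $\mathcal J_r$ is the Jacobian of $\Phi_r^c$ at $X_r$, then
\[
\partial_c\Phi_s^cx=\int_s^{t_*}\mathcal J_rV(r,X_r)\,dr,\qquad
\partial_\gamma\Phi_s^cx=c\int_s^{t_*}\theta_s(r)\,\mathcal J_r\,\partial_\gamma\varphi_\gamma(X_r)\,dr .
\]
Since $\theta_s\ge0$ has integral $1$, it follows from \eqref{runge} that
\begin{equation}\label{nondeg}
|\partial_{c_1}X|\le C(t_*-s),\qquad\partial_\gamma X=(c_1-c_2)I+O(\eta).
\end{equation}
The constant in $O(\eta)$ depends only on $d$ and $\Lambda$. We fix $\eta$ so that this error is at most $\iota/2$.

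The second variation equations involve only the time integrals of the $C^2(B_M)$ norms of $V$ and of $\theta_s\partial_\gamma\varphi_\gamma$. These integrals are bounded uniformly in $s$, and therefore so are $\partial_\gamma^2X$ and $\partial_\gamma\partial_{c_1}X$. The vector $\mathsf b=(\partial_\gamma X)^{-1}\partial_{c_1}X$ consequently satisfies
\[
|\mathsf b|\le C(t_*-s),\qquad|\partial_\gamma\mathsf b|\le C,\qquad\partial_{c_1}[g(X)]=\mathsf b\cdot\partial_\gamma[g(X)].
\]
The derivatives of $\omega$ in $c_1$ and $\gamma$ are bounded, and $Z$ is Lipschitz in $\gamma$ with the constant $C/(t_*-s)$. Hence, $|{\rm div}_\gamma(Z\omega\mathsf b)|\le C$. By \eqref{ibp}, the conditional expectation in \eqref{key2} equals
\[
\E\Big[g(X)\big(Z\,\partial_{c_1}\omega+Z\omega\,\mathsf b\cdot\beta_s-{\rm div}_\gamma(Z\omega\mathsf b)\big)\,\Big|\,\cF_s\Big].
\]
This is bounded by $C+C(t_*-s)(t_*-s)^{-3/2}$. We have proved \eqref{key2}, and with it \eqref{key} and \eqref{upper}.

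\subsubsection*{End of the proof of Lemma \ref{l.local}}

Let $J_\gamma$ be the quantity $J(0)$ computed with the flows of $V^{0,\gamma}$, and with the same $\cF_0$-measurable function $\tilde u(0,\cdot)$. For $|\gamma|\le\rho$, estimate \eqref{runge} gives $\|\theta_0\varphi_\gamma\|\le3/4$. On $\Omega_0$, we therefore have $\|V^{0,\gamma}\|\le1$ and $Z(V^{0,\gamma})=1$, and the exponential in \eqref{CM} is bounded below. By \eqref{CM} and \eqref{upper},
\begin{equation}\label{Jg}
\E\Big[1_{\Omega_0}\int_{B_\rho}J_\gamma\,d\gamma\Big]\le C\,\E\,\mathcal E_\lambda .
\end{equation}

Express $J_\gamma$ by \eqref{phirep} with $s=0$. On $\Omega_0$, for $x\in B_1$, $|z|\le1$ and $|\gamma|\le\rho$, we have $\omega=1$ and
\[
X=x+(c_1-c_2)\gamma+e(\gamma),\qquad|e(\gamma)|\le|z|+2\Lambda\Big(\frac1{4\Lambda}+\eta'\rho\Big)\le2 .
\]
For $|z'|\le N$, the map $\gamma\mapsto(z'-e(\gamma))/(c_1-c_2)$ sends $B_\rho$ into itself. By Brouwer's theorem, the image of $B_\rho$ under $\gamma\mapsto X$ contains $x+B_N$. The latter map is Lipschitz by \eqref{nondeg}, so the area formula gives
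\[
\int_{B_N}\bar\varrho(0,x+z',\xi_2)\,dz'\le C\int_{B_\rho}\bar\varrho(0,X,\xi_2)\,d\gamma .
\]
If $\tilde u(0,x)>\xi_+$ and $\tilde u(0,x+z')<\xi_-$, then $\varrho(0,x,\xi_1)\bar\varrho(0,x+z',\xi_2)=1$ on $I_1\times I_2$. On $\Omega_0$, the measure of the set in the lemma is thus at most $C\int_{B_\rho}J_\gamma\,d\gamma$. The complement of $\Omega_0$ contributes at most $\delta$, and the lemma follows from \eqref{Jg}.\qed

\medskip

We now return to the macroscopic variables.

\begin{proposition}\label{p.one}
Let $\Psi\in C([0,1])$ be constant on every interval on which $F$ is affine. For every $N$ and every compact $K$,
\[
\lim_{\eps\to0}\E\int_K\int_{B_N}\big|\Psi(u_\eps(t,x+\eps z))-\Psi(u_\eps(t,x))\big|\,dz\,dx\,dt=0 .
\]
\end{proposition}

\begin{proof}
Integrate the estimate of Lemma \ref{l.local} over the base points in a compact neighborhood of $K$. By \eqref{mass}, the first term of $\mathcal E_\lambda$ contributes at most $C(\eps^2\E\,m(K')+\eps)\le C\eps$. If $\kappa=0$, we remove the second term by letting $\lambda\to0$. If $\kappa>0$, we take $\lambda=\sqrt\kappa$. The last two terms then contribute at most
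\[
C\eps\sqrt\kappa\,\E\int_{K'}|\nabla u_\eps|\le C\eps\,(\E\,m(K'))^{1/2}\le C\eps .
\]
As $\delta$ is arbitrary, the expected measure of the set
\[
\{(t,x,z)\in K\times B_N:\ u_\eps(t,x)>\xi_+,\ u_\eps(t,x+\eps z)<\xi_-\}
\]
tends to zero. Exchanging the two points gives the same conclusion with the roles of $x$ and $x+\eps z$ reversed.

For any $\delta'>0$, the compact set $\{(\xi_1,\xi_2):\xi_1\ge\xi_2,\ |\Psi(\xi_1)-\Psi(\xi_2)|\ge\delta'\}$ is covered by finitely many sets $\{\xi_1>\xi_+,\ \xi_2<\xi_-\}$, with $\xi_\pm$ as in Lemma \ref{l.local}. The proposition follows.
\end{proof}

\section{Passage to the macroscopic scale}\label{s.macro}

Let $\mathcal O=\{\xi\in(0,1):F'(\xi)\ne0,\ F''(\xi)\ne0\}$. In this section, we fix $\psi\in C_c^\infty(\mathcal O)$ and set $\Psi(u)=\int_0^u\psi$. Proposition \ref{p.one} applies to $\Psi$, and $a$ is bounded below on the support of $\psi$.

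\begin{proposition}\label{p.two}
For every compact $K$ and $\delta_0>0$, there is a smooth compactly supported probability density $\mathsf J$ on $(-\infty,0)\times\R^d$ such that
\[
\limsup_{\eps\to0}\E\int_K\big|\Psi(u_\eps)-\mathsf J*\Psi(u_\eps)\big|\,dx\,dt\le\delta_0 .
\]
\end{proposition}

\begin{proof}
We may assume that $K=[0,T]\times B_R$. Let $\zeta\in C_c^\infty(\R^d)$ be equal to $1$ on $B_{R+2}$, and let $p_t$ be the kernel of $e^{t\Delta}$. Fix $\delta\in(0,1)$ and $N\ge1$, and put $\ell=N\eps\le1$. For $(t,y)\in K_\delta:=[\delta,T]\times B_{R+1}$, we apply Lemma \ref{l.perturbed} on $[t-\delta,t]$ with
\[
\phi(s,x,\xi)=\psi(\xi)\,\zeta(x)\,p_{\ell^2+a(\xi)(t-s)}(x-y).
\]
The endpoint values of $\langle\varrho,\phi\rangle$ are
\[
\langle\varrho,\phi\rangle\big|_{s=t}=p_{\ell^2}*(\zeta\Psi(u_\eps(t)))(y),\qquad U(t,y):=\langle\varrho,\phi\rangle\big|_{s=t-\delta},
\]
and $|\nabla_yU|\le C\delta^{-1/2}$.

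Write $r=(\ell^2+t-s)^{1/2}$ and $\bar p=1_{{\rm supp}\,\zeta}(x)\,p_{Cr^2}(x-y)$. Differentiation in $\xi$ does not change the size of the Gaussian kernel, and the second-order terms of $(\partial_s+\cA)\phi$ cancel. Hence,
\[
|\phi|_k\le Cr^{-k}\bar p,\qquad|\partial_s\phi|_k\le Cr^{-k-2}\bar p,\qquad|(\partial_s+\cA)\phi|\le Cr^{-1}\bar p .
\]
We estimate the remaining terms of \eqref{pert} in $L^1(\Omega\times K_\delta)$, using \eqref{dom}, \eqref{mass} and $\eps\le r$. The constants do not depend on $\delta$ or $N$.

The term with $(\partial_s+\cA)\phi$ is at most $C\int_{t-\delta}^tr^{-1}ds\le C\sqrt\delta$. The correctors at the two endpoints, together with the other time integrals, contribute at most
\[
C\Big(\frac\eps\ell+\int_{t-\delta}^t\big(\eps r^{-3}+\eps^2r^{-4}\big)ds\Big)\le\frac CN .
\]
In the terms with $m$ and $q$, we integrate in $(t,y)$ first. They are bounded by
\[
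C\,\E\big[(\delta+\eps\,\Xi_\eps(K'))\,m(K')\big]+C\,\E\int_{K'\times[0,1]}\cY_\eps\,d|q|\le C\big(\delta+\eps^{3/4}+\sqrt\kappa\big).
\]

Next, consider the martingale. By \eqref{phi1}, all the terms of $\phi_1+\eps\phi_2$ other than $\psi\zeta\,\chi\cdot\nabla p$ have deterministic factors bounded by $C(1+\eps r^{-2})\bar p$. Their contribution has variance at most
\[
C\int_{t-\delta}^t(1+\eps^2r^{-4})\,ds\le C(\delta+N^{-2}).
\]
For the remaining term, fix $\xi$ in the support of $\psi$ and a component $\chi_i$, and set
\[
h_s(x)=\zeta(x)\,\varrho(s,x,\xi)\,\cD^{x/\eps}\chi_i(V_{s/\eps^2})\in H .
\]
We use the It\^o isometry, Plancherel's identity in $y$, and the bound $\int_0^\infty|k|^2e^{-2at|k|^2}dt\le1/(2a)$. They show that the squared $L^2(\Omega\times K_\delta)$ norm of the corresponding stochastic integral is at most
\begin{align*}
C\int_0^T\!\!\int_s^\infty\E\big\|\partial_ip_{a(\xi)(t-s)}*p_{\ell^2}*h_s\big\|^2_{L^2(\R^d;H)}dt\,ds
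&\le C\int_0^T\E\|p_{\ell^2}*h_s\|^2_{L^2(\R^d;H)}ds\\
&\le C\int p_{2N^2}(z)\,\mathfrak d_{\chi_i(\xi)}(z)\,dz .
\end{align*}
The right side does not depend on $\eps$. By Lemma \ref{l.decor}, its integral in $\xi$ tends to zero as $N\to\infty$.

For a fixed $N$, Proposition \ref{p.one} allows us to replace $p_{\ell^2}*(\zeta\Psi(u_\eps))$ by $\Psi(u_\eps)$. Altogether,
\[
\limsup_{N\to\infty}\limsup_{\eps\to0}\E\int_{K_\delta}|\Psi(u_\eps)-U|\le C\sqrt\delta .
\]
Since $|U-j_\delta*U|\le C\sqrt\delta$, and the times $t<\delta$ contribute at most $C\delta$, we obtain
\begin{equation}\label{space}
\limsup_{\eps\to0}\E\int_K|\Psi(u_\eps)-j_\delta*\Psi(u_\eps)|\le C\sqrt\delta .
\end{equation}

Finally, apply \eqref{approx} to $\phi=\psi(\xi)j_\delta(y-x)$, and use $\E\,m(K')\le C$. For $t'\in(0,1)$, this gives
\[
\limsup_{\eps\to0}\E\int_K\big|j_\delta*\Psi(u_\eps)(t+t',y)-j_\delta*\Psi(u_\eps)(t,y)\big|\,dy\,dt\le C_\delta t' .
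\]
In view of \eqref{space}, we can take for $\mathsf J$ the product of $j_\delta$, with $\delta$ small, and of a sufficiently narrow mollifier in time.
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

\subsection{Proof of Proposition \ref{p.limit}}

Existence is classical, see \cite{VH}, and we only recall the argument. Replace $A(u)$ by $A(u)+\delta u$, and mollify $u_0$. The solutions stay in $[0,1]$, because $\feff(0)=\feff(1)=0$. Kato's inequality gives a stability estimate in $L^1(\omega\,dx)$, uniform in $\delta$, where
\[
\omega(x)=\exp\big(-\sqrt{1+|x|^2}\big).
\]
Applied to translates, it gives a modulus of continuity in space, which the equation converts into one in time. A subsequence then converges in $C([0,\infty);L^1_{\rm loc})$ to a solution.

For uniqueness, we use the $H^{-1}$ argument of Br\'ezis and Crandall \cite{BC}, with a weight. The derivatives $b'$ and $\feff'$ vanish outside the supports of the $g_j$, and $a$ is bounded below on these supports. Hence, $|b'|+|\feff'|\le Ca$. Let $u,\hat u$ be two solutions, and put $e=u-\hat u$ and $P=A(u)-A(\hat u)$. Then
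\[
P^2\le CeP,\qquad|b(u)-b(\hat u)|+|\feff(u)-\feff(\hat u)|\le C|P| .
\]
The function $\phi=(1-\Delta)^{-1}e$ satisfies $\phi(0)=0$ and $\partial_t\phi=-P+\Upsilon$, where
\[
\Upsilon=(1-\Delta)^{-1}\big(P-\nabla\cdot[b(u)-b(\hat u)]+\feff(u)-\feff(\hat u)\big).
\]
Let the subscript $\omega$ indicate norms with respect to $\omega\,dx$. Since $|\nabla\omega|\le\omega$, the elliptic energy estimate gives $\|\Upsilon\|_{H^1_\omega}\le C\|P\|_{L^2_\omega}$. As $\phi$ is bounded in $H^2_\omega$ and $\partial_t\phi$ in $L^2_\omega$, we may compute
\begin{align*}
\frac12\frac d{dt}\|\phi\|^2_{H^1_\omega}&=-\int\omega eP+\int P\,\nabla\omega\cdot\nabla\phi+\langle\phi,\Upsilon\rangle_{H^1_\omega}\\
&\le-C^{-1}\|P\|_{L^2_\omega}^2+C\|P\|_{L^2_\omega}\|\phi\|_{H^1_\omega}\le C'\|\phi\|^2_{H^1_\omega}.
\end{align*}
By Gronwall's inequality, $\phi=0$, and so $u=\hat u$.\qed

\subsection{The limiting Young measures}

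The Young measures $\nu^\eps_{t,x}=\delta_{u_\eps(t,x)}$ are random elements of a compact metrizable space. Let $\nu$ be their limit in law along a subsequence. We show that it has the support property familiar from \cite{Tar}.

For $\Psi$, $K$ and $\mathsf J$ as in Proposition \ref{p.two}, the functional
\[
\nu\mapsto\int_K\int\big|\Psi(\xi)-\mathsf J*\langle\nu,\Psi\rangle(t,x)\big|^2\,\nu_{t,x}(d\xi)\,dx\,dt
\]
is bounded and continuous. It dominates the integral over $K$ of the variance of $\Psi$ under $\nu_{t,x}$. As $\delta_0$ is arbitrary, this variance vanishes almost surely, for almost every $(t,x)$. Thus, $\Psi$ is constant on the support of $\nu_{t,x}$.

Apply this to a countable family of functions $\psi\ge0$, such that every point of $\mathcal O$ lies in $\{\psi>0\}$ for some $\psi$ in the family. Every open interval on which $F$ is not affine meets $\mathcal O$. We conclude that, almost surely,
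\begin{equation}\label{support}
F\text{ is affine on the convex hull of }{\rm supp}\,\nu_{t,x},\quad\text{for a.e. }(t,x).
\end{equation}
Next, apply \eqref{approx} and \eqref{Aphi} to functions $\phi\in C_c^\infty([0,\infty)\times\R^d)$ that do not depend on $\xi$, so that the term with $m$ is absent. Almost surely, for all such $\phi$,
\begin{equation}\label{mv}
\iint\big\langle\nu_{t,x},\ \xi\,\partial_t\phi+A\Delta\phi+b\cdot\nabla\phi+\feff\,\phi\big\rangle\,dx\,dt+\int u_0\,\phi(0,\cdot)\,dx=0 .
\end{equation}

\subsection{Proof of Theorem \ref{t.general}}

The coefficient $a(\xi)$ depends on $\xi$ only through $F'(\xi)$, so $A$ is affine wherever $F$ is. By \eqref{support}, the mean $\bar u(t,x)$ of $\nu_{t,x}$ satisfies $\langle\nu,A\rangle=A(\bar u)$. By \eqref{mv} and Proposition \ref{p.limit}, $\bar u=u$ almost surely. This limit is deterministic and does not depend on the subsequence, which proves the weak convergence.

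If $\nu_{t,x}$ is not a Dirac mass, then its mean lies in the interior of the convex hull of its support. In that case, $(t,x)\in\mathcal Z$ by \eqref{support}. The bounded continuous functional
\begin{equation}\label{strong}
\nu\mapsto\int_{K\setminus\mathcal Z}\int|\xi-u(t,x)|\,\nu_{t,x}(d\xi)\,dx\,dt
\end{equation}
therefore vanishes on every limit point. This proves the second assertion.\qed

\subsection{Proof of Theorem \ref{t.main}}

Now \eqref{support} says that $\nu_{t,x}$ is a Dirac mass. By \eqref{mv} and Proposition \ref{p.limit}, $\nu_{t,x}=\delta_{u(t,x)}$. Using \eqref{strong} with $\mathcal Z=\emptyset$, we obtain
\begin{equation}\label{L1}
\E\int_K|u_\eps-u|\,dx\,dt\to0\qquad\text{for every compact }K .
\end{equation}

It remains to make the convergence uniform in time. Let $\varphi,\zeta\in C_c^\infty(\R^d)$, with $\zeta\ge0$. Apply \eqref{approx} to $\phi=\varphi(x)$ and to $\phi=2\xi\zeta(x)$, and use $m\ge0$. For $0\le s\le t\le T$, we get
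\[
\Big|\int\varphi\,(u_\eps(t)-u_\eps(s))\Big|\le C(t-s)+o(1),\qquad
\int\zeta u_\eps(t)^2\le\int\zeta u_\eps(s)^2+C(t-s)+o(1),
\]
where the supremum of the errors over $s$ and $t$ tends to zero in $L^1(\Omega)$. Average over $s\in[t-\delta,t]$, with $\delta<t_0$, and use \eqref{L1}. Then let $\delta\to0$, using $u\in C([0,T];L^1_{\rm loc})$. It follows that
\[
\sup_{t\in[t_0,T]}\Big|\int\varphi\,(u_\eps(t)-u(t))\Big|\to0,\qquad
\sup_{t\in[t_0,T]}\Big(\int\zeta\,(u_\eps(t)^2-u(t)^2)\Big)^+\to0
\]
in $L^1(\Omega)$. The set $\{\zeta u(t):t\le T\}$ is compact in $L^1(\R^d)$, so the first limit also holds with $\varphi$ replaced by $\zeta u(t)$. The identity
\[
\int\zeta\,|u_\eps-u|^2=\int\zeta\,(u_\eps^2-u^2)-2\int\zeta u\,(u_\eps-u)
\]
now completes the proof.\qed

\end{document}
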